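\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\title{The Optimal Reifenberg Constant for Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\de}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathfrak{d}}

\begin{document}
\maketitle

\begin{abstract}
Hershkovits proved that the level set flow instantly smooths every $k$-dimensional $(\de,R)$ Reifenberg flat set in $\R^n$, provided that $\de$ is below an unspecified constant depending on $k$ and $n$. We show that the optimal constant is comparable to $1/\log (k+1)$, uniformly in $n$, and that in each fixed co-dimension it is asymptotic to $\pi\log(1+\sqrt2)/\log k$. We also extend the theorem from sets approximated by planes to sets approximated by $L$-Lipschitz graphs, for every $L<1$ and in every co-dimension. The main tools are a two-point maximum principle, which replaces the avoidance principle in high co-dimension, and interior estimates that do not depend on $k$.
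\end{abstract}

\section{Introduction}
A smooth family of $k$-dimensional submanifolds of $\R^n$ is a mean curvature flow if its normal velocity equals its mean curvature vector. A closed $C^2$ submanifold generates such a flow for a short time. We ask how rough the initial set may be, and how the answer depends on $k$ and $n$.

Ecker and Huisken \cite{EH} showed that the flow smooths Lipschitz hypersurfaces, and Lauer \cite{Lau} treated planar Jordan curves of zero area. In high co-dimension, Wang \cite{Wan} constructed a flow from Lipschitz submanifolds whose local Lipschitz constant is small in terms of $k$ and $n$. The singular minimal graph of Lawson and Osserman \cite{LO} shows that smoothing can fail for large slopes. Hershkovits \cite{Her1,Her2} treated the following class, which contains sets of Hausdorff dimension larger than $k$.

\begin{definition}[\cite{Reif}]
A compact connected set $X\subseteq\R^n$ is \textbf{$k$-dimensional $(\de,R)$ Reifenberg flat} if for all $p\in X$ and $r<R$ there is a $k$-plane $P_{p,r}$ through $p$ with $d_H(B(p,r)\cap P_{p,r},B(p,r)\cap X)\le\de r$.
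\end{definition}

Let $X_t$ be the $k$-dimensional level set flow of $X$ in the sense of Ambrosio and Soner \cite{AS}. Say that $X$ is \textbf{smoothed on $(0,T)$} if $(X_t)_{0<t<T}$ is a smooth mean curvature flow of closed embedded $k$-manifolds and $d_H(X_t,X)\to0$ as $t\to0$. This includes non-fattening, and hence uniqueness. Let $\de_*(k,n)$ be the supremum of those $\de$ for which there is $c_0>0$ such that every $k$-dimensional $(\de,R)$ Reifenberg flat set in $\R^n$ is smoothed on $(0,c_0R^2)$. The main theorem of \cite{Her2} says that $\de_*(k,n)>0$. Its proof uses a compactness argument, and we know of no earlier quantitative bound.

\begin{theorem}\label{main}
Let $\kappa=\pi\log(1+\sqrt2)$.
\begin{enumerate}[label=(\alph*)]
\item There are absolute constants $c,C>0$ such that for all $1\le k<n$,
\[
\frac{c}{\log(k+1)}\le\de_*(k,n)\le\frac{C}{\log(k+1)}.
\]
\item For every fixed $\ell\ge1$, $\ \lim_{k\to\infty}\de_*(k,k+\ell)\log k=\kappa$.
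\item As $k\to\infty$, uniformly in $n>k$, $\ \kappa/2-o(1)\le\de_*(k,n)\log k\le\kappa+o(1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
By time $t$ the flow has smoothed the scales below $\sqrt t$, but it depends on the data at distance $\sqrt{2kt}$. Between these scales the planes $P_{p,r}$ can turn by about $\de\log\sqrt k/\log(1+\sqrt2)$. Part (b) says that the critical angle is $\pi/2$. When the co-dimension grows with $k$ we reach the angle $\pi/4$, and the factor of two in (c) remains open.
\end{remark}

In fixed dimensions, too, flatness can be weakened. For a ball $B$, let $d_B(Y,Z)$ be the larger of $\sup_{Y\cap B}\dist(\cdot,Z)$ and $\sup_{Z\cap B}\dist(\cdot,Y)$.

\begin{theorem}\label{lip}
For every $L<1$ there are $c,C>0$, depending only on $L$, with the following property. Let $X\subseteq\R^n$ be compact. Suppose that for all $p\in X$ and $r<R$ there is an $L$-Lipschitz graph $\Gamma$ over some $k$-plane with $d_{B(p,r)}(X,\Gamma)\le cr/\sqrt k$. Then $X$ is smoothed on $(0,cR^2/k)$. Moreover, with $c_1=c_1(k,n,L)$:
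\begin{enumerate}[label=\roman*.]
\item $|A(t)|\le c_1/\sqrt t$.
\item $d_H(X_t,X)\le C\sqrt{kt}$.
\item $X_t$ has a tubular neighborhood of radius $\sqrt t/c_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{lip} applies to every closed submanifold with local Lipschitz constant at most $L<1$. It therefore covers the Euclidean case of \cite{Wan}, which \cite{Her2} recovers only with a smaller constant, and adds uniqueness. Round spheres show that the time $R^2/k$ has the optimal order. The lower bounds in Theorem \ref{main} also come with a time of order $R^2/k$ and with estimates i--iii. We do not claim that $c_1$ is small, as it is in \cite{Her2}.
\end{remark}

Flows of high co-dimension do not avoid each other. We use the following substitute.

\begin{theorem}\label{avoid}
Write $z=(x,y)\in\R^k\times\R^{n-k}$ and let $0\le L\le1$. Let $N_t$ be a smooth mean curvature flow of closed $k$-manifolds, and let $K_t$ be another one, or the level set flow of a compact set. Then
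\[
\max_{z\in K_t,\ z'\in N_t}\left(|y-y'|^2-L^2|x-x'|^2\right)
\]
is non-increasing in $t$.
\end{theorem}

For $K=N$ this contains the preservation of length decreasing graphs, due to Tsui and Wang \cite{TW}. A related uniqueness theorem for minimal graphs was proved by Lee and Wang \cite{LW}.

Section \ref{dist_sec} proves Theorem \ref{avoid}. Section \ref{exist_sec} constructs a smooth flow from $X$, and Section \ref{uniq_sec} shows that it is the level set flow. Section \ref{opt_sec} proves Theorem \ref{main}. The scheme of approximation, uniform estimates and passage to a limit is that of \cite{Her1,Her2}. We also borrow the doubling of variables of Ishii and Lions \cite{IL}, and Kendall's idea of a convex function of two points \cite{Ken}. Our coupling of tangent planes was suggested by the stochastic description of the flow in \cite{ST}. The constant $\log(1+\sqrt2)$ comes from Efimov's sharp modulus of continuity for the Zygmund class \cite{Efi}, and we prove the version that we need.

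\section{Evolution of Distances}\label{dist_sec}
\subsection{Preliminaries}
Set $\ell=n-k$. We identify a plane with the orthogonal projection onto its direction. The operator norm is $\|\cdot\|$, the Euclidean norm of a tensor is $|\cdot|$, and $\|D^2u\|=\sup_{|e|=1}|\partial_e^2u|$. For a symmetric matrix $M$ we write $M(\xi)=\langle M\xi,\xi\rangle$. Given a $k$-plane $\Pi$ we write $z=(x,y)\in\Pi\times\Pi^\perp$. The \emph{slope} of a plane over $\Pi$ is the norm of the linear map whose graph it is.

The level set flow is $X_t=\{U(\cdot,t)=0\}$, where $U$ is the uniformly continuous viscosity solution of
\[
U_t=\min_{P\perp DU}\tr(PD^2U),\qquad U(\cdot,0)=\dist(\cdot,X),
\]
and $P$ ranges over $k$-planes. We use two facts from \cite[Cor.~3.9, Thm.~2.2]{AS}.
\begin{enumerate}[label=(\Alph*)]
\item The level set flow of a closed smooth submanifold agrees with its smooth flow while the latter exists.
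\item The supremum of the difference of two solutions is non-increasing in time.
\end{enumerate}

Let $K=(K_s)_{s_0\le s\le s_1}$ be a family of sets with closed space-time track. A function \emph{peaks} on $K$ at $(z,s)$, $s>s_0$, if it has a local maximum there among the points of the track with times at most $s$. We call $K$ a \emph{weak flow} if, wherever a smooth function $\varphi$ peaks on $K$, there is a $k$-plane $P$ with
\begin{equation}\label{weak}
\varphi_s\ge\tr(PD^2\varphi).
\end{equation}
Smooth flows are weak flows, with $P$ the tangent plane. So is the level set flow. Indeed, we may assume that the peak is strict. For large $j$, the function $jU-\varphi$ then has backward local minima converging to it. As $jU$ is a viscosity solution, \eqref{weak} holds at these points, and hence in the limit.

Testing with $-|z-z_1|^2-(2k+\eta)s$ and letting $\eta\downarrow0$ shows that every weak flow satisfies
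\begin{equation}\label{ball}
\dist(z_1,K_{s_0})\le\sqrt{2k(s_1-s_0)}\qquad\text{for }z_1\in K_{s_1}.
\end{equation}

\subsection{The Two-Point Inequality}
\begin{lemma}[Coupling]\label{couple}
Let $M$ be a symmetric matrix with eigenvalues $m_1\ge\dots\ge m_n$. Suppose that $m_1\le1$, $m_{k+1}\le-1$ and $m_k\le c$, where $c\in[-1,1]$. Then any two $k$-planes $P,P'$ have orthonormal bases $(e_i),(e_i')$ with
\[
\sum_{i=1}^kM(e_i-e_i')\le2\min\{c,0\}.
\]
\end{lemma}
\begin{proof}
Increasing $M$, we may assume that its eigenvalues are $1$ ($k-1$ times), $c$, and $-1$, with orthonormal eigenvectors $w_1,\dots,w_n$. Write $c=\cos2\gamma$. In $\R^{n+1}$, let $w=\cos\gamma\,w_k+\sin\gamma\,w_{n+1}$, where $w_{n+1}$ is a unit vector orthogonal to $\R^n$. Let $\Pi$ be the span of $w_1,\dots,w_{k-1},w$, and let $J=2\Pi-I$. Then $J$ is a reflection, and $J(\xi)=M(\xi)$ on $\R^n$.

Let $P''$ be the image of $P'$ under $J$. Choose orthonormal bases $(e_i)$ of $P$ and $(f_i)$ of $P''$ with $\langle e_i,f_j\rangle=c_i\delta_{ij}$ and $c_1\ge\dots\ge c_k\ge0$. With $e_i'=Jf_i$,
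\[
\sum_iJ(e_i-e_i')=\tr\big(J(P+P'')\big)-2\sum_ic_i=2\tr\big(\Pi(P+P'')\big)-2\sum_i(1+c_i).
\]
The $k$ largest eigenvalues of $P+P''$ are the numbers $1+c_i$, so the right side is at most $0$ by Ky Fan's inequality. Moreover $|Pw|^2\le\cos^2\gamma$ and $|P''w|^2=|P'w|^2\le\cos^2\gamma$. Applying Ky Fan's inequality to $w_1,\dots,w_{k-1}$ alone bounds the right side by $2(2\cos^2\gamma-1-c_k)\le2c$.
\end{proof}

Let $z,z'$ be points of two smooth flows, moving with normal velocity, and let $(e_i),(e_i')$ be orthonormal bases of the tangent planes. For a function of $(z,z',s)$ define $\Box=\partial_s-\sum_i\partial_r^2|_{r=0}$, where the $i$-th derivative is taken along $(\exp_z(re_i),\exp_{z'}(re_i'))$. It is non-negative at a backward local maximum. If $\Phi$ is smooth on $\R^n\times\R^n\times\R$, the mean curvature terms cancel, and
\begin{equation}\label{box}
\Box\Phi=\Phi_s-\sum_iD^2\Phi\big((e_i,e_i')\big).
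\end{equation}

\begin{lemma}\label{twopoint}
Let $K$ be a weak flow, $N$ a smooth flow, and $Q(z)=|y|^2-L^2|x|^2$ with $L\le1$. If $\psi$ is smooth and $Q(z-z')-\psi(z,s)$ peaks on $(K_s\times N_s)$ at $(z_0,z_0',\bar s)$, then $\psi_s\le\tr(PD^2\psi)$ at $(z_0,\bar s)$ for some $k$-plane $P$.
\end{lemma}
\begin{proof}
For $\eta>0$ let $\Phi=Q(z-z')-\psi(z,s)-\eta|z'-z_0'|^2$. The local maximum of $\Phi(z_0,\cdot,\bar s)$ on $N_{\bar s}$ at $z_0'$ is non-degenerate. So the nearby local maximum value $\varphi(z,s)$ of $\Phi(z,\cdot,s)$ on $N_s$ is smooth, and it peaks on $K$. Let $P$ be given by \eqref{weak}. Since $-Q\le2\Pi-I$, Lemma \ref{couple} gives bases of $P$ and $T_{z_0'}N_{\bar s}$ with $\sum Q(e_i-e_i')\ge0$. Form $\Box$ using the static plane $z_0+P$ and the flow $N$. The function $\Phi-\varphi$ has a local maximum at our point, so $\Box\Phi\ge\Box\varphi\ge0$. By \eqref{box},
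\[
\psi_s-\tr(PD^2\psi)\le2k\eta-2\sum_iQ(e_i-e_i')\le2k\eta.
\]
Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{avoid}]
By Lemma \ref{twopoint}, $Q(z-z')-\eta s$ cannot peak when $\eta>0$.
\end{proof}

\subsection{Localization}
Fix $b\ge1$. A continuous function $g$ on the track of $K$ is a \emph{subsolution} if, wherever $g-\psi$ peaks with $\psi$ smooth, $\psi_s\le\tr(PD^2\psi)$ for some symmetric $P$ of rank at most $k$ with $0\le P\le bI$.

Here is the main example. Let $N_s$ be a flow of $L$-Lipschitz graphs of $u(\cdot,s)$ with $L<1$, and put $h=|y-u(x,s)|$. Then
\begin{equation}\label{gdef}
g(z,s)=\max_{z'\in N_s}\left(|y-y'|^2-|x-x'|^2\right)\quad\text{satisfies}\quad h^2\le g\le\frac{h^2}{1-L^2}.
\end{equation}
The maximum is attained with $|x-x'|\le h/(1-L)$. By Lemma \ref{twopoint}, $g$ is a subsolution on every weak flow, as long as such points $x'$ are interior to the domain of $u$.

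\begin{lemma}\label{local}
Let $s_1-s_0\le\tau$, $z_1\in K_{s_1}$ and $a_0,a_1\ge0$. Let $g$ be a subsolution on the part of $K$ in $\bar B(z_1,\Lambda\sqrt{k\tau})$. Suppose that there $g\le a_1$, and $g\le a_0$ at time $s_0$. Then
\[
g(z_1,s_1)\le a_0+a_1e^{-(\Lambda-3b-1)\sqrt k}.
\]
\end{lemma}
\begin{proof}
We may take $\tau=1$, $z_1=0$, $s_0=0$ and $a_1>0$. Let $\chi=\exp\big(\sqrt{k+|z|^2}+3b\sqrt k\,s-\Lambda\sqrt k\big)$. Then $\tr(PD^2\chi)\le b(1+\sqrt k)\chi<\chi_s$. So $g-a_0-a_1\chi$ cannot peak in the open ball, and it is non-positive on the parabolic boundary.
\end{proof}

\section{Existence}\label{exist_sec}
\subsection{Estimates for Graphical Mean Curvature Flow}
The graph of $u$ moves by mean curvature when
\begin{equation}\label{gmcf}
\LL u=0,\qquad \LL=\partial_s-a^{ij}\partial_i\partial_j,\qquad a=(I+Du^TDu)^{-1}.
\end{equation}
We prove two interior estimates with constants independent of $k$.

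\begin{theorem}\label{holder}
For $L<1$ there are $\alpha,C>0$, depending only on $L$, such that the following holds. Let $u$ solve \eqref{gmcf} on $\bar B^k(0,2\sqrt k)\times[s_0,s_1]$ with $\|Du\|\le L$, and let $b_0,b_1\ge0$. Assume either that $s_1-s_0\ge\frac12$, or that $\|Du(x,s_0)-Du(x',s_0)\|\le b_1|x-x'|^\alpha+b_0$ for all $x,x'$. Then
\[
\|Du(x',s_1)-Du(0,s_1)\|\le C\big((1+b_1)|x'|^\alpha+b_0\big).
\]
\end{theorem}
\begin{proof}
\emph{Step 1: a convex function of two planes.} Let $\omega=(1+L^2)/2$, and define $Q_1(z)=\omega|x|^2-|y|^2$ and $Q_2(z)=\omega|y|^2-|x|^2$. If $P$ has slope at most $L$, then $Q_1\ge c|z|^2$ on $P$ and $Q_2\ge c|z|^2$ on $P^\perp$. For two such planes, and for planes near them, set
\[
\dd(P,P')=\max\left\{\frac{2\langle V,N\rangle}{Q_1(V)+Q_2(N)}\ :\ 0\ne(V,N)\in(P\times P'^\perp)\cup(P'\times P^\perp)\right\}.
\]
It is comparable to $\|P-P'\|$, and so to the norm of the difference of the two linear maps.

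Fix $P\ne P'$ and a maximizer, say $(V,N)\in P\times P'^\perp$, with $Q_1(V)+Q_2(N)=1$. For planes $\tilde P,\tilde P'$ near $P,P'$, let $\tilde V\in\tilde P$ project orthogonally to $V\in P$, and let $\tilde N\in\tilde P'^\perp$ project orthogonally to $N\in P'^\perp$. The quotient $\psi=2\langle\tilde V,\tilde N\rangle/\big(Q_1(\tilde V)+Q_2(\tilde N)\big)$ is a smooth function touching $\dd$ from below.

A geodesic of the Grassmannian through $P$ consists of the graphs of maps $rB+O(r^3)\colon P\to P^\perp$. Hence, along a pair of geodesics, $\tilde V=V+r\dot V+O(r^3)$ and $\tilde N=N+r\dot N+O(r^3)$, with $\dot V\in P^\perp$ and $\dot N\in P'$. Put $w^2=|\dot V|^2+|\dot N|^2$. The denominator of $\psi$ has derivative at most $Cw$ in absolute value, so at $r=0$
\[
\psi''\ge4\langle\dot V,\dot N\rangle-2\dd\big(Q_1(\dot V)+Q_2(\dot N)\big)-Cw|\psi'|.
\]
The pair $(\dot N,-\dot V)$ competes in the definition of $\dd$, so $4\langle\dot V,\dot N\rangle\ge-2\dd\big(Q_1(\dot N)+Q_2(\dot V)\big)$. Since $Q_1+Q_2=-(1-\omega)|\cdot|^2$, we obtain
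\[
\psi''\ge2(1-\omega)\dd\,w^2-Cw|\psi'|\ge-C\psi'^2/\psi.
\]
Thus, for some $m=m(L)$, the Hessian of $\psi^m$ at $(P,P')$ is non-negative. The Gauss map of a mean curvature flow solves the harmonic map heat flow \cite{Wan2}. So if $P,P'$ are the tangent planes at $z,z'$, then $\Box\psi^m\le0$ at $(z,z')$, for every choice of bases.

\emph{Step 2: doubling the variables.} Let $\alpha=1/(2m)$ and $J=2\Pi-I$. For points $z,z'$ of the graph let $Z=z-z'$ and $\rho^2=J(Z)$. Then $c|Z|\le\rho\le|x-x'|$. On the set $|x|\le\sqrt k$, $|x-x'|\le1$ consider
\[
\Theta=\dd^m-K_1\rho^{1/2}-(Cb_0)^m-K_0\big(2(s_1-s)+|x|^2/k\big),
\]
where $K_0=\sup\dd^m$ and $K_1=C(1+b_1)^m$. It suffices to show that $\Theta\le0$. For large $C$ this holds at $s=s_0$, on the lateral boundary and on the diagonal. Suppose that $\Theta$ has a positive maximum elsewhere. The Hessian of $\rho^{1/2}$ in $Z$ is $\frac12\rho^{-3/2}M$, where
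\[
M=J-\tfrac32\rho^{-2}JZ\otimes JZ\le J.
\]
Write a vector of the $(\ell+1)$-dimensional space $\R Z+\Pi^\perp$ as $\xi=aZ/\rho+\xi'$ with $\langle JZ,\xi'\rangle=0$. Since $\xi'_x$ is parallel to $Z_x$ and $|Z_y|\le L|Z_x|$, we have $|\xi_x'|\le L|\xi_y'|$. Hence $M(\xi)=-a^2/2+J(\xi')\le-c|\xi|^2$. So the $k$-th eigenvalue of $M$ is at most $-c$, and Lemma \ref{couple} gives bases with $\sum M(e_i-e_i')\le-2c$. Replace $\dd$ by $\psi$ in $\Theta$. Step 1 and \eqref{box} give $0\le\Box\Theta\le-cK_1+4K_0$, which is false for large $C$.
\end{proof}

Theorem \ref{holder} and \eqref{ball} give, by interpolation, a H\"older bound for $Du$ in time as well. Schauder theory then bounds all higher derivatives in the interior, with constants depending on $k,n,L$. In particular, a smooth periodic $L$-Lipschitz graph with $L<1$ flows for all time and stays $L$-Lipschitz, as is known from \cite{TW}. Indeed, by periodicity the proof of Theorem \ref{avoid} applies to it.

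The second estimate allows any slope, but its constants depend on $\ell$.

\begin{lemma}\label{heat}
Given $\ell,L,C_0$ there are $\sigma_0,C>0$ such that the following holds for $\beta\le\sigma\le\sigma_0$. On $\bar B^k(0,\sqrt k)\times[s_0,s_1]$, with $s_1-s_0\le1$, let $u$ solve \eqref{gmcf} and let $v$ solve the heat equation. Put $w=u-v$. Suppose that
\[
\|Dv\|\le L,\qquad|D^2v|+|D^3v|\le C_0,\qquad\|Dw\|\le\sigma,\qquad|D^j\partial_e^2v|\le\beta
\]
for $j=0,1,2$ and all unit vectors $e$. Then $\LL|Dw|^2\le C\beta$, and $\|D^2u(0,s_1)\|\le C\sigma/\sqrt{s_1-s_0}$.
\end{lemma}
\begin{proof}
We have $cI\le a\le I$, and $I-a$ has rank at most $\ell$. Therefore $|\LL D^jv|\le\ell\beta$ for $j=1,2$. Differentiating \eqref{gmcf} gives, for the components of $u$,
\[
\LL\nabla u^\mu=-2\sum_{\nu=1}^\ell(D^2u^\nu)\,a\,(D^2u^\mu)\,a\,\nabla u^\nu.
\]
Let $m=\|D^2u\|$. Then $|\LL Du|\le Cm^2$. Differentiate once more. Each resulting term is either $D^3u$ contracted with bounded matrices, a bounded vector and one Hessian, or a product of three Hessians with bounded factors. We estimate $D^3u$, or one of the three Hessians, in the Euclidean norm, and the other Hessians in the operator norm. Since $|Da|\le C|D^2u|$, this gives
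\[
|\LL D^2u|\le Cm|D^3u|+Cm^2|D^2u|.
\]
Let $E_j=|D^jw|^2$. Then $E_1\le\ell\sigma^2$, $m\le\sqrt{E_2}+\beta$, and $|D^ju|\le\sqrt{E_j}+C_0$ for $j=2,3$. For small $\sigma_0$ it follows that
\[
\LL E_1\le-cE_2+C\sigma\beta,\qquad\LL E_2\le-cE_3+C(E_2^2+E_2+\beta^2).
\]
The first claim follows. For the second, set $\Psi=(A\sigma^2+E_1)E_2$, as in \cite{Shi}. The cross term in $\LL\Psi$ is at most $C\sigma E_2\sqrt{E_3}\le\frac c4E_2^2+C\sigma^2E_3$. Choosing $A$ large and then $\sigma_0$ small, we get $\LL\Psi\le-\frac c2E_2^2+C\sigma^4$. So $\Psi_1=\Psi/\sigma^4$, which is comparable to $E_2/\sigma^2$, satisfies $\LL\Psi_1\le-c\Psi_1^2+C$.

The convex function $\zeta=(1-|x|^2/k)^{-2}$ has $a^{ij}\zeta_{ij}\le\Delta\zeta\le28\zeta^2$. Hence $C\big((s-s_0)^{-1}+\zeta\big)$ is an upper barrier for $\Psi_1$ when $C$ is large.
\end{proof}

\subsection{Model Flows}
Write $r_t=\sqrt{kt}$. Let $X$ be compact. Assume that for all $p\in X$ and $0<t\le T$ there are a $k$-plane $\Pi=\Pi^{p,t}$ and an $L$-Lipschitz map $f\colon\Pi\to\Pi^\perp$ with
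\begin{equation}\label{H}
d_{B(p,\Lambda^3r_t)}(X,\operatorname{graph}f)<\Lambda^{-2}\sqrt t.
\end{equation}
We treat two cases together. In \textbf{Case I}, $L<1$. In \textbf{Case II}, $L$ is arbitrary, and we also assume that
\begin{align}
|f(x+\xi)+f(x-\xi)-2f(x)|&\le\Lambda^{-2}(|\xi|+\sqrt t)&&\text{if }|x-\Pi p|,\,|\xi|\le6\Lambda^2r_t,\label{IIa}\\
\|\Pi^{p,t}-\Pi^{p',t}\|&\le\Lambda^{-1}&&\text{if }|p-p'|\le\Lambda r_t.\label{IIb}
\end{align}

\begin{theorem}\label{general}
There is $\Lambda_0$, depending only on $L$ in Case I and only on $L,\ell$ in Case II, such that if $\Lambda\ge\Lambda_0$ then $X$ is smoothed on $(0,T)$ and estimates i--iii hold.
\end{theorem}

Theorem \ref{lip} is Case I with $T=\frac12\Lambda_0^{-6}R^2/k$. The proof of Theorem \ref{general} occupies the rest of this section and Section \ref{uniq_sec}. There, $c$ and $C$ depend only on $L$, and also on $\ell$ in Case II. We fix a small $\sigma$, then a large $\lambda$, and finally $\Lambda$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\Lambda\to\infty$, at a rate depending only on $L,\sigma,\lambda$, and on $\ell$ in Case II.

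In Case I we may assume that $f$ is smooth and periodic: compose it with the $1$-Lipschitz folding of $\Pi$ onto a large cube, and mollify. Let $v=v^{p,t}$ be the solution with initial value $f$ of \eqref{gmcf} in Case I, and of the heat equation in Case II. Its graphs $\Gamma^{p,t}_s$, $0\le s\le t$, form the \emph{model flow}. Put $h^{p,t}(z,s)=|y-v(x,s)|$. In both cases $\|Dv\|\le L$ and
\begin{equation}\label{model}
|v(x,s)-v(x,s')|\le Cr_{|s-s'|},\qquad\|Dv(x,s)-Dv(x',s)\|\le C\big(|x-x'|/\sqrt s\big)^\alpha.
\end{equation}
In Case I this follows from \eqref{ball} and Theorem \ref{holder}, and we take $\alpha$ to be the exponent for the slope $(1+L)/2$. In Case II we take $\alpha=1$ and use the following estimates.

By Bessel's inequality for Hermite polynomials, $|D^je^{s\Delta}\phi|^2\le C_js^{-j}e^{s\Delta}|\phi|^2$, with $C_j$ independent of $k$. Taking $\phi=Df$ gives $|D^{j+1}v|\le Cs^{-j/2}$ for $j\le3$. We claim that also
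\begin{equation}\label{small}
|D^j\partial_e^2v|\le C\Lambda^{-2}\sqrt t\,s^{-1-j/2}\qquad(j=0,1,2,\quad|e|=1,\quad|x-\Pi p|\le4\Lambda^2r_t).
\end{equation}
Let $G=\gamma e+G'$ be a standard Gaussian vector in $\Pi$, with $G'\perp e$. With $x'=x+\sqrt{2s}\,G'$ and $\xi=\sqrt{2s}\,\gamma e$,
\[
\partial_e^2v(x,s)=\frac1{4s}\,\mathbb E\big[(\gamma^2-1)\big(f(x'+\xi)+f(x'-\xi)-2f(x')\big)\big].
\]
The event $\sqrt{2s}\,|G|>\Lambda^2r_t$ has probability at most $2\Lambda^{-4}$. On it we use the Lipschitz bound and the Cauchy--Schwarz inequality, and off it we use \eqref{IIa}. This proves the case $j=0$ for $|x-\Pi p|\le5\Lambda^2r_t$. For $j=1,2$, apply Bessel's inequality to $\phi=\partial_e^2v(\cdot,s/2)$ and split in the same way.

\begin{lemma}\label{compare}
Let $K$ be a weak flow or a model flow on $[s_0,s_1]\subseteq[0,t]$, let $z_1\in K_{s_1}\cap B(p,3\Lambda^2r_t)$, and let $h=h^{p,t}$. Then
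\[
h(z_1,s_1)\le C\sup\big\{h(z,s_0):z\in K_{s_0}\cap\bar B(z_1,\Lambda r_{s_1})\big\}+o(1)\sqrt t.
\]
\end{lemma}
\begin{proof}
By \eqref{model}, $h\le h(z_1,s_1)+C\Lambda r_{s_1}$ on $\bar B(z_1,\Lambda r_{s_1})\times[s_0,s_1]$. We apply Lemma \ref{local} with $\tau=s_1$ and this bound, and absorb the resulting term $o(1)h(z_1,s_1)$. In Case I we use the subsolution \eqref{gdef}.

In Case II, note first that a model flow, the graph of $v'$ say, satisfies \eqref{weak} with $P=\sum_i(e_i,\partial_iv')\otimes(e_i,\partial_iv')$. This follows by applying $\partial_s-\Delta$ to $\varphi(x,v'(x,s),s)$. For either kind of $K$, then, $P$ has rank $k$, $0\le P\le(1+L^2)I$, and $I-P$ has rank at most $2\ell$. Let $\nu$ be a unit vector in $\Pi^\perp$. The function $\varphi=\langle\nu,y-v\rangle$ solves the heat equation on $\R^n$. So by \eqref{small} and $|D^2v|\le Cs^{-1/2}$,
\[
\varphi_s-\tr(PD^2\varphi)=\tr\big((I-P)D^2\varphi\big)\le C\|D^2v\|\le C\Lambda^{-1}t^{1/4}s^{-3/4}.
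\]
Hence $\varphi-C\Lambda^{-1}(ts)^{1/4}$ is a subsolution. Choose $\nu$ with $\varphi(z_1,s_1)=h(z_1,s_1)$.
\end{proof}

\begin{corollary}\label{consistent}
If $t'\le t$ and $z\in\Gamma^{p',t'}_{t'}\cap B(p',\Lambda r_{t'})\cap B(p,3\Lambda^2r_t)$, then $h^{p,t}(z,t')=o(1)\sqrt t$.
\end{corollary}
\begin{proof}
By \eqref{H}, used twice, $h^{p,t}(\cdot,0)\le C\Lambda^{-2}\sqrt t$ on $\Gamma_0^{p',t'}\cap\bar B(z,\Lambda r_{t'})$. Apply Lemma \ref{compare} on $[0,t']$.
\end{proof}

\subsection{Interpolation}
Call a submanifold $M$ \emph{$\theta$-straight at $z$ at scale $\rho$} if two conditions hold. First, every chord from $z$ to a point of $M\cap B(z,\rho)$ makes an angle at most $\theta$ with $T_zM$. Second, every point of $(z+T_zM)\cap B(z,\rho)$ is within $\theta\rho$ of $M$. A graph whose derivative oscillates by at most $\theta$ on $B^k(x,\rho)$ is $C\theta$-straight.

\begin{lemma}\label{interp}
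Let $v$ be $L$-Lipschitz, with $\|Dv(x')-Dv(x)\|\le\theta\le c$ for $|x'-x|\le\rho$. Let $M$ be $\theta$-straight at $z=(x,y)$ at scale $\rho$, and suppose that $F(z')=y'-v(x')$ satisfies $|F|\le\theta\rho$ on $M\cap B(z,\rho)$. Then $T_zM$ is the graph of a linear map within $C\theta$ of $Dv(x)$, and $z$ is the only point of $M\cap B(z,\rho)$ over $x$.
\end{lemma}
\begin{proof}
Given a unit vector $e\in T_zM$, take $z'\in M$ within $\theta\rho$ of $z+\rho e/2$. Then $F(z')-F(z)=\frac\rho2DF(z)e+O(\theta\rho)$, so $|DF(z)e|\le C\theta$. This is the first claim. It implies that no chord from $z$ in the ball is vertical.
\end{proof}

\subsection{Approximation}
We now glue the model flows at a small time $t_0$. As in \cite{KL,Her2}, the result is the zero set of a section. A standard partition of unity would cost powers of $k$, so we use a randomized one, in the spirit of \cite{LN}.

\begin{theorem}\label{approx}
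For all sufficiently small $t_0>0$ there is a closed smooth $k$-submanifold $M$ with $d_H(M,X)\le Cr_{t_0}$ and the following property. For each $z\in M$ there is $p\in X\cap B(z,Cr_{t_0})$ such that, in $B(z,\sqrt{t_0})$, $M$ agrees with the graph over $\Pi^{p,t_0}$ of a function $u$ with
\[
t_0^{-1/2}|u-v^{p,t_0}(\cdot,t_0)|+\|Du-Dv^{p,t_0}(\cdot,t_0)\|=o(1).
\]
\end{theorem}
\begin{proof}
Rescale so that $t_0=1$, which makes $T$ as large as we wish. Let $\{p_i\}$ be a maximal $\sqrt k$-separated subset of $X$. Write $\Pi_i=\Pi^{p_i,1}$, $N_i=\Gamma_1^{p_i,1}$ and $F_i(z)=y-v^{p_i,1}(x,1)\in\Pi_i^\perp$. By \eqref{H} and \eqref{model}, there is $C_1\ge2$ such that $N_i\cap B(p_i,\Lambda\sqrt k)$ lies within $\frac12C_1\sqrt k$ of $X$. Let $U=\{\dist(\cdot,X)<C_1\sqrt k\}$.

\emph{Step 1: a partition of unity.} Let $G$ be a standard Gaussian vector in $\R^n$, and let $\tilde\phi_i(z)$ be the probability that $p_i$ is the point of the net nearest to $z+G$. These functions are smooth, sum to $1$, and satisfy $\sum_i|\partial_e\tilde\phi_i|\le\mathbb E|\langle G,e\rangle|\le1$ for unit vectors $e$.

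Let $z\in U$, and take $p_j$ within $2C_1\sqrt k$ of $z$. Suppose that $d=|z-p_i|\ge4C_1\sqrt k$. If $z+G$ is nearer to $p_i$ than to $p_j$, then the component of $G$ along $p_i-p_j$ is at least $d/4$. So $\tilde\phi_i(z)\le e^{-d^2/32}$.

By \eqref{H}, for $r\le r_T$ each set $X\cap B(p,r)$ is covered by $C^k$ balls of radius $r/2$ centered on $X$. So $B(z,m\sqrt k)$ contains at most $m^{Ck}$ net points for $4C_1\le m\le\sqrt T/2$, and the size of the whole net grows polynomially in $T$ as $t_0\to0$. Summing the Gaussian bounds, we find $C_2$ such that the points within $C_2\sqrt k$ of $z$ carry at least half of the total weight. Multiply $\tilde\phi_i$ by a $1$-Lipschitz cutoff equal to $1$ on $B(p_i,C_2\sqrt k)$, and normalize. We obtain a smooth partition of unity $\{\phi_i\}$ on $U$ with
\[
\operatorname{supp}\phi_i\subseteq B(p_i,C\sqrt k),\qquad\sum_i|\partial_e\phi_i|\le C.
\]

\emph{Step 2: definition of $M$.} Let $\delta=o(1)$ be the bound in Corollary \ref{consistent}, and let $U'=\{z\in U:\sum\phi_i|F_i|<\sqrt\delta\}$. If $z\in U'$, then $|F_i(z)|<\sqrt\delta$ for some $i$ with $\phi_i(z)>0$. The corollary then gives $|F_j(z)|<C_3\sqrt\delta$ whenever $|z-p_j|\le\Lambda\sqrt k/3$. Let
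\[
F=\sum_i\phi_iF_i,\qquad S=\sum_i\phi_i(I-2\Pi_i),
\]
and let $E(z)$ be the projection onto the positive eigenspaces of $S(z)$. Define $M=\{z\in U':E(z)F(z)=0\}$.

Fix $j$ and $z_*\in N_j\cap B(p_j,\Lambda\sqrt k/2)$. Let $P_*=T_{z_*}N_j$ and $\mathcal B=B(z_*,C_3\sqrt\delta)\subseteq U$. Consider any $i$ for which $\phi_i$ does not vanish on $\mathcal B$. By Corollary \ref{consistent}, $|F_i|\le\delta$ on $N_j$ near $z_*$. By \eqref{model} and Lemma \ref{interp} at scale $\sqrt\delta$, the plane $P_*$ has slope at most $L+o(1)$ over $\Pi_i$, and $DF_i=A_i+o(1)$ on $\mathcal B$. Here $A_i$ is the projection onto $\Pi_i^\perp$ along $P_*$. Since $|F_i|\le C\sqrt\delta$ on $\mathcal B$, Step 1 gives
\[
DF=A+o(1)\ \text{ on }\mathcal B,\qquad A=\sum_i\phi_i(z_*)A_i.
\]
We claim that on $\mathcal B$ the projection $E$ is smooth and has rank $\ell$, that $\|\partial_eE\|\le C$, and that
\begin{equation}\label{transv}
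|E(z_*)A\xi|\ge c|\xi|\qquad\text{for }\xi\in\Pi_j^\perp.
\end{equation}
In Case II this is immediate from \eqref{IIb}, which gives $S=I-2\Pi_j+o(1)$ and $A=A_j+o(1)$.

In Case I, the slope bound gives $S\ge c$ on $P_*^\perp$ and $S\le-c$ on $P_*$. With $J=I-2P_*$ it follows that $SJ+JS\ge2cI$. So $S$ has $\ell$ positive eigenvalues and none in $(-c,c)$, and the assertions on $E$ follow. If $E\xi=0$, then $J(e^{rS}\xi)$ increases to $0$ as $r\to\infty$. Hence $\ker E\subseteq\{J\le0\}$. On the other hand, let $\nu=P_*^\perp\xi$. Each $A_i\xi$, and therefore $A\xi$, is the sum of $\nu$ and a vector in $P_*$ of length at most $(L+o(1))|\nu|$. So $A\xi$ is at distance at least $c|\nu|$ from $\{J\le0\}$. This proves \eqref{transv}, because $|\nu|\ge c|\xi|$ for $\xi\in\Pi_j^\perp$.

\emph{Step 3: $M$ is a graph.} On $\mathcal B$, the zeros of $EF$ are those of the map $z\mapsto E(z_*)E(z)F(z)$, which takes values in an $\ell$-dimensional space. This map has derivative $E(z_*)A+o(1)$, and its value at $z_*$ has length at most $\delta$. By \eqref{transv} it has exactly one zero in the disc $\mathcal B\cap(z_*+\Pi_j^\perp)$, and that zero is within $C\delta$ of $z_*$. The zero set is smooth there, with tangent plane $P_*+o(1)$.

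By Step 2, every point of $U'\cap B(p_j,\Lambda\sqrt k/3)$ lies in one of these discs. The zeros just found satisfy $\sum\phi_i|F_i|\le C\delta$ and $\dist(\cdot,X)\le\frac34C_1\sqrt k$. Thus $M$ is compact and has the stated graph property. Taking $z_*$ over $\Pi_jp_j$ shows that $M$ passes within $C\sqrt k$ of every $p_j$.
\end{proof}

\subsection{Construction of a Flow}\label{constr}
Let $M_s$, $s\ge t_0$, be the maximal smooth flow with $M_{t_0}=M$. By \eqref{ball}, $M_s$ lies within $Cr_s$ of $X$. Call $t$ \emph{admissible} for $s$ if $s\le t\le\min\{2\lambda s,T\}$. Theorem \ref{approx} and Corollary \ref{consistent} give $h^{p,t}(\cdot,t_0)=o(1)\sqrt t$ on $M\cap B(p,2\Lambda^2r_t)$ for all $t\in[t_0,T]$. By Lemma \ref{compare} there is a new $\delta=o(1)$ such that, while the flow exists,
\begin{equation}\label{close}
h^{p,t}(\cdot,s)\le\delta\sqrt s\quad\text{on }M_s\cap B(p,\tfrac32\Lambda^2r_t),\quad\text{for }p\in X\text{ and admissible }t.
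\end{equation}
Take $\sigma\le(1-L)/2$ in Case I, and $\sigma\le\sigma_0$ in Case II. Consider the following two statements.
\begin{itemize}
\item[$(G_s)$] For all $p\in X$ and admissible $t$, the part of $M_s\cap B(p,\Lambda^2r_t)$ over the disc $\mathbb D=\{|x-\Pi p|<\Lambda r_t\}\subseteq\Pi^{p,t}$ is the graph of a function $u(\cdot,s)$ on all of $\mathbb D$, with $\|Du-Dv^{p,t}\|\le\sigma$.
\item[$(S_s)$] $M_s$ is embedded, passes within $Cr_s$ of every point of $X$, and is $o(1)$-straight at each of its points at scale $\sqrt{\delta s}$.
\end{itemize}

\begin{theorem}[Uniform estimates]\label{uniform}
The flow exists on $[t_0,T]$ and satisfies $(G_s)$ there. For $s\ge2t_0$ it satisfies $|A|\le c_1/\sqrt s$, with $c_1=c_1(k,n,L)$.
\end{theorem}
\begin{proof}
\emph{Step 1: $(S_s)$ implies $(G_s)$, with $o(1)$ in place of $\sigma$.} Apply Lemma \ref{interp} at scale $\sqrt{\delta s}$, using \eqref{model} and \eqref{close}. It gives the gradient bound, and shows that the projection to $\mathbb D$ is a local diffeomorphism. Two points over the same $x$ are within $2\delta\sqrt s$ of each other, so they coincide. By \eqref{close}, the part of $M_s$ in question lies in $B(p,C\Lambda r_t)$, so the projection is proper. Its image is non-empty, and hence is all of $\mathbb D$.

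By Theorem \ref{approx} and \eqref{model}, $(S_s)$ holds for $s$ near $t_0$. In particular $\|Du-Dv\|=o(1)$ at time $t_0$.

\emph{Step 2: if $(G_s)$ holds on $[t_0,s_1)$, then $(S_s)$ holds near $s_1$.} Rescale so that $s_1=1$, and let $s_0=\max\{t_0,\frac12\}$. For each $p\in X$, $(G_s)$ with $t=1$ gives a solution $u$ of \eqref{gmcf} on $\mathbb D\times[s_0,1)$. The parts of these graphs over $|x-\Pi p|\le Cr_1$ cover $M_s$. By Theorem \ref{holder} in Case I, or Lemma \ref{heat} and \eqref{small} in Case II, together with Schauder theory, we have $|A|\le C(k,n,L)/\sqrt{s-s_0}$. So the flow extends smoothly, and as an embedding, past time $1$. By \eqref{model} and \eqref{close}, $M_1$ passes within $Cr_1$ of $p$.

We claim that for $x,x'$ in the concentric disc of radius $\Lambda r_1/3$,
\begin{equation}\label{osc}
\|Du(x,1)-Du(x',1)\|\le C|x-x'|^\alpha+o(1).
\end{equation}
If $s_0=\frac12$, this follows from Theorem \ref{holder} or Lemma \ref{heat}. If $s_0=t_0$, then $Du-Dv=o(1)$ at time $s_0$. In Case I, \eqref{model} allows us to use the second alternative of Theorem \ref{holder}. In Case II, Lemma \ref{heat} shows that $|Du-Dv|^2-o(1)s$ is a subsolution on the flow. Lemma \ref{local} then gives $Du-Dv=o(1)$ at time $1$, and \eqref{osc} follows from \eqref{model}.

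By \eqref{osc}, $M_1$ is $o(1)$-straight at scale $2\sqrt\delta$. By continuity, $(S_s)$ holds for $s$ near $1$. The constants obtained here do not depend on $s_1$, nor on the constants in $(S_s)$ at times $s>t_0$.

The two steps show that $(G_s)$ persists up to time $T$.
\end{proof}

Now let $t_0\to0$. By Theorem \ref{uniform} and the interior estimates, a subsequence converges smoothly to a flow $(M_s)_{0<s\le T}$ of closed embedded submanifolds. It satisfies $(G_s)$, the curvature bound i, and $d_H(M_s,X)\le Cr_s$, which is ii. Estimate iii follows from i and the graph property.

\section{Uniqueness}\label{uniq_sec}
It remains to show that the flow $M_t$ just constructed is the level set flow. In Case II we need another subsolution.

\begin{lemma}\label{sub2}
Let $u$ solve \eqref{gmcf} and let $\varphi=|y-u(x,s)|^2$. For every $k$-plane $P$,
\[
\varphi_s-\tr(PD^2\varphi)\le2\ell\|D^2u\|^2\varphi.
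\]
\end{lemma}
\begin{proof}
Let $F=y-u$, and let $P_0$ be the tangent plane of the graph over $x$. Then $F_s=\tr(P_0D^2F)$ and $|DF\,\xi|\ge|P_0^\perp\xi|$. Also $2|P_0^\perp P|^2=|P_0-P|^2$, and $P_0-P$ has rank at most $2\ell$. Hence the left side equals
\[
2\big\langle F,\tr\big((P_0-P)D^2F\big)\big\rangle-2|DF\,P|^2\le2\sqrt{2\ell}\,|F|\,\|D^2u\|\,|P_0-P|-|P_0-P|^2.
\]
Complete the square.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let
\[
W=\sup\{\dist(z,M_s)/\sqrt s\ :\ 0<s\le T,\ z\in X_s\}.
\]
By \eqref{ball} and ii, $W\le C\sqrt k$. Fix $t\le T$ and $z_1\in X_t$, and take $p\in X$ within $\sqrt2\,r_t$ of $z_1$. By $(G_s)$, near $p$ the flow is the graph of a function $u$ on $\mathbb D\times[t/(2\lambda),t]$.

Let $s\in[t/\lambda,t]$ and $z\in X_s\cap\bar B(z_1,\Lambda r_t/2)$. The point of $M_s$ nearest to $z$ lies on this graph, so $h=|y-u(x,s)|\le CW\sqrt s$. In Case I let $g$ be the subsolution \eqref{gdef}; its maximum is attained within $Cr_t$ of $x$, inside $\mathbb D$. In Case II, Lemma \ref{heat} on $[s/2,s]$ gives $\|D^2u\|\le C\sigma/\sqrt s$. We fix $\sigma$ so small that $2\ell\|D^2u\|^2\le1/(2s)$. Then $g=(t/s)^{1/2}h^2$ is a subsolution by Lemma \ref{sub2}.

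In both cases $h^2\le g\le CW^2\sqrt{st}$. Lemma \ref{local} on $[t/\lambda,t]$ gives
\[
\dist(z_1,M_t)^2\le g(z_1,t)\le C\big(\lambda^{-1/2}+o(1)\big)W^2t.
\]
For $\lambda$ and then $\Lambda$ large, this says that $W\le W/2$. So $W=0$, and $X_t\subseteq M_t$.

For the reverse inclusion we argue as in \cite{Her2}. Let $U$ and $U^s$ solve the level set equation with initial values $\dist(\cdot,X)$ and $\dist(\cdot,M_s)$. If $z\in M_t$, then $U^s(z,t-s)=0$ by (A). By (B), $U(z,t-s)\le d_H(M_s,X)$. Letting $s\to0$ gives $z\in X_t$.
\end{proof}

\section{The Optimal Constant}\label{opt_sec}
Let $q=1+\sqrt2$. Then $q-q^{-1}=2$, $q+q^{-1}=2\sqrt2$ and $\kappa=\pi\log q$.

\subsection{Rotation of the Approximating Planes}
Let $X$ be $(\de,R)$ Reifenberg flat. The largest principal angle $\angle(P,P')=\arcsin\|P-P'\|$ is a metric on planes. Directly from the definition,
\begin{equation}\label{crude}
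\|P_{p,\rho}-P_{p',r}\|\le3\de r/\rho\qquad\text{if }B(p,\rho)\subseteq B(p',r)\text{ and }r<R.
\end{equation}

\begin{lemma}\label{turn}
For every $\gamma>0$ there are $\de_1,C>0$, depending only on $\gamma$, such that for $\de\le\de_1$, $p\in X$ and $\rho\le r\le R/C$,
\[
\angle(P_{p,\rho},P_{p,r})\le(1+\gamma)\,\de\,\frac{\log(r/\rho)}{\log q}+C\de.
\]
\end{lemma}
\begin{proof}
It suffices to show, for each integer $m\ge1$, that
\[
\angle(P_{p,\rho},P_{p,q^m\rho})\le(m+C)\de+C_m\de^2
\]
with $C$ absolute. Indeed, we can then fix $m$ large, sum over blocks of scales, and use \eqref{crude} for the last block.

Take $p=0$, $\rho=1$ and $\Pi=P_{0,q^{m+2}}$. By \eqref{crude}, all the planes below have slope at most $C_m\de$ over $\Pi$. Fix a unit vector $e\in\Pi$. For $s=\pm q^j$, $0\le j\le m+1$, choose $z(s)\in X$ within $C_m\de$ of $se$, and let $y(s)=\Pi^\perp z(s)$.

The numbers $qs$ and $-s/q$ are both at distance $\sqrt2|s|$ from $s$. So, for $1\le j\le m$, the vector $z(qs)+z(-s/q)-2z(s)$ is within $2\sqrt2|s|\de+C_m\de^2$ of the direction of a Reifenberg plane at $z(s)$. As this vector has length at most $C_m\de$, we get
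\[
|y(qs)+y(-s/q)-2y(s)|\le2\sqrt2|s|\de+C_m\de^2.
\]
Let $a_j=\big(y(q^j)-y(-q^j)\big)/(2q^j)$. Combining the inequalities for $s=q^j$ and $s=-q^j$ gives
\[
|qa_{j+1}-q^{-1}a_{j-1}-2a_j|\le2\sqrt2\,\de+C_m\de^2.
\]
Therefore the weighted averages $b_j=(qa_{j+1}+q^{-1}a_j)/(2\sqrt2)$ satisfy $|b_j-b_{j-1}|\le\de+C_m\de^2$.

Let $P_{0,q^j}$ be the graph of the linear map $B_j$. The points defining $b_j$ are within $C\de q^j$ of this plane, so $|b_j-B_je|\le C\de+C_m\de^2$. Hence $|(B_m-B_0)e|\le(m+C)\de+C_m\de^2$ for every unit vector $e$.
\end{proof}

\begin{lemma}\label{flatH}
Let $0<\vartheta<\vartheta'<\pi/2$ and $L=\tan\vartheta'$, and let $\Lambda$ be large in terms of $L$. There are $k_0$ and $c$, depending only on $\vartheta,\vartheta',\Lambda$, such that the following holds. If $k\ge k_0$ and $\de\log k\le2\vartheta\log q$, then $X$ satisfies \eqref{H}, \eqref{IIa} and \eqref{IIb} with $T=cR^2/k$.
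\end{lemma}
\begin{proof}
Fix $p$ and $t$. Let $r=\Lambda^3r_t$, $\rho=\Lambda^{-3}\sqrt t$ and $\Pi=P_{p,r}$. Then \eqref{IIb} follows from \eqref{crude}. Constants $C$ in this proof depend only on $L$. Let $Y=X\cap\bar B(p,C'r)$, with $C'=C'(L)$ large. Since $\log(r/\rho)=\frac12\log k+6\log\Lambda$, Lemma \ref{turn} and \eqref{crude} give, for large $k$,
\[
\angle(P_{z,s},\Pi)\le\vartheta'-\arcsin2\de\qquad(z\in Y,\ \rho\le s\le Cr).
\]
A chord from $z\in Y$ to $z'\in Y$ makes an angle at most $\arcsin2\de$ with $P_{z,2|z-z'|}$. So a maximal $\rho$-separated subset of $Y$ containing $p$ is an $L$-Lipschitz graph over a subset of $\Pi$. By Kirszbraun's theorem it lies on the graph of an $L$-Lipschitz map $f\colon\Pi\to\Pi^\perp$. The set $Y$ is within $\rho$ of this graph.

Conversely, let $w=(x,f(x))\in B(p,r)$, and let $z\in Y$ minimize $d=|\Pi z-x|$. Then $d\le r$ and $|z-w|\le C(d+\rho)$, so $z$ is far inside $B(p,C'r)$. Suppose that $d\ge\rho$. The plane $P_{z,Cd}$ has a point over $x$ in $B(z,Cd)$, so some $z'\in Y$ has $|\Pi z'-x|\le C\de d<d$. This is a contradiction. Hence $\dist(w,Y)\le C\rho$, and \eqref{H} follows.

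Finally, the three points of the graph appearing in \eqref{IIa} lie in $B(p,r)$, so they are within $C\rho$ of $Y$. They are therefore within $C(\de|\xi|+\rho)$ of a plane $P_{z,s}$ with $s=C(|\xi|+\rho)$. As that plane has slope at most $L$, the second difference of $f$ is at most $C(\de|\xi|+\rho)$. This gives \eqref{IIa} for large $k$.
\end{proof}

\subsection{A Singular Example}
The rate in Lemma \ref{turn} is attained by a spiral. This rests on the following computation.

\begin{lemma}\label{xlogx}
Let $f(s)=s\log|s|$. For every $x\in\R$ there is $a$ such that $g(s)=f(s)-f(x)-a(s-x)$ satisfies $|g|\le\log q$ on $[x-1,x+1]$.
\end{lemma}
\begin{proof}
By symmetry let $x\ge0$. Take $a=\frac12\big(f(x+1)-f(x-1)\big)$. Then $g(x+1)=g(x-1)=:m(x)$. We have $m(0)=m(\infty)=0$ and $m'(x)=\frac12\log|1-x^{-2}|$. Hence $0\le m\le m(1/\sqrt2)=\log q$. If $x\ge1$, then $g$ is convex on the interval and $g(x)=0$, so $|g|\le m$.

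If $x<1$, then $a$ increases with $x$ from $0$ to $\log2$. The only possible interior extrema of $g$ are at $\pm c$, where $c=e^{a-1}\le2/e$. There
\[
g(\pm c)=\mp c+x\big(1+\log(c/x)\big),
\]
and the last term lies in $[0,c]$. So $|g(c)|\le2/e<\log q$ and $0\le g(-c)\le2c$. The point $-c$ lies in the interval only if $x+c\le1$. At $x=0.57$ we have $0.436<c<0.44$. So $x+c\le1$ forces $x<0.57$, and then $2c<0.88<\log q$.
\end{proof}

\begin{theorem}\label{example}
Let $\de=\kappa'/\log k$ with $\kappa'>\kappa$, and let $k$ be large in terms of $\kappa'$. For every $R>0$ there is a smooth $(\de,R)$ Reifenberg flat hypersurface in $\R^{k+1}$ whose mean curvature flow becomes singular no later than $t_*=1/(2(k-1))$.
\end{theorem}
\begin{proof}
Fix a small $\delta>0$ with $(\pi+6\delta)\log q<\kappa'$, and let $\mu=(\pi+6\delta)/\log k$. Choose a smooth function $\Theta$ with $0\le\Theta'\le1$, equal to $0$ on $(-\infty,0]$ and to $\pi/2+\delta$ on $[\pi/2+2\delta,\infty)$. Put $\theta(s)=\Theta\big(\mu\log(\mu^4/|s|)\big)$. Then $\theta=0$ for $|s|\ge\mu^4$, and $\theta=\pi/2+\delta$ for $|s|\le\rho_1$, where
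\[
\rho_1=\mu^4k^{-(\pi/2+2\delta)/(\pi+6\delta)}.
\]
Note that $\rho_1\sqrt k\to\infty$. Below, the constants depend only on $\delta$.

Use coordinates $(x,y)\in\R^k\times\R$, with $\varrho=|x|$ and $\zeta=(\varrho-1)+iy$. Let $\Sigma$ be a smooth closed convex $O(k)$-invariant hypersurface whose top contains the disc $\{\varrho\le2,\ y=0\}$. After dilating, we may assume that it is $(\mu^2,2R)$ Reifenberg flat and encloses $B((0,-10),5)$. Let $X$ be the image of $\Sigma$ under the diffeomorphism $\zeta\mapsto\zeta e^{i\theta(|\zeta|)}$. Near $\zeta=0$, its profile is the spiral $\gamma(s)=se^{i\theta(s)}$.

\emph{Step 1: flatness.} Call a set \emph{good} in $B(p,r)$ if its $d_{B(p,r)}$-distance from the graph of some function over a hyperplane through $p$ is $O(\mu^2r)$, where the function is bounded by $\mu r\log q$. In that case the Reifenberg inequality holds in $B(p,r)$ with constant $\mu\log q+O(\mu^2)<\de$. To see this for a point of the hyperplane, first move it toward $p$ by a factor $1-C\mu^2$, so that the nearby point of the set lies in the ball.

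We show that the plane curve $\gamma$ is good in every disc $B(\gamma(s_0),r)$. Note that $|\gamma(s)|=|s|$. If $|s_0|\ge10r$, only the arc $|s-s_0|\le r$ meets the disc. Its curvature is at most $(\mu+C\mu^2)/|s|\le\mu/(8r)$, so the tangent line will do. If $|s_0|\le10r$, then for $|s|\le12r$ Taylor's formula gives
\[
e^{-i\theta(r)}\gamma(s)=s-i\mu's\log(|s|/r)+O(\mu^2r)
\]
with $0\le\mu'\le\mu$, because $|s|\log^2(|s|/r)\le Cr$. Now apply Lemma \ref{xlogx} at $x=s_0/r$.

Next let $p\in X$ and $r<R$. If $r\ge\mu^2$, then $X$ is good in $B(p,r)$ because $d_H(X,\Sigma)\le2\mu^4\le2\mu^2r$. It is also good if $B(p,2r)$ misses $\{|\zeta|\le\mu^4\}$, since there $X=\Sigma$. In the remaining case $r\le\mu^2$ and $\varrho$ is close to $1$. On $B(p,2r)$, cylindrical coordinates then differ from a rigid motion by $O(r^2)$, uniformly in $k$. They identify $X$ with $\gamma\times\R^{k-1}$, so $X$ is good there too.

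\emph{Step 2: the singularity.} Suppose that the flow $X_t=\partial\Omega_t$ is smooth on $[0,t_*]$. We use shrinking tori as barriers, in the manner of \cite{Ang}. Let $c(t)=\sqrt{2(k-1)(t_*-t)}$ and $a(t)=2\sqrt{t_*-t}$, and set
\[
K_t^\pm=\big\{(\varrho-c(t))^2+(y\mp\rho_1/2)^2\le a(t)^2\big\}.
\]
At a boundary point whose outer normal has radial component $\nu$, the sum of the outward speed and the mean curvature is
\[
\Big(-\frac{(k-1)\nu}{c}-\frac2a\Big)+\Big(\frac1a+\frac{(k-1)\nu}{\varrho}\Big)=-\frac1a-\frac{(k-1)a\nu^2}{c\varrho}<0.
\]
So a mean curvature flow that is initially disjoint from $K_0^\pm$ remains disjoint from $K_t^\pm$ for $t<t_*$.

The disc $|\zeta|\le\rho_1$ has been rotated by $\pi/2+\delta$. Hence $\zeta=i\rho_1/2$ is inside $\Omega_0$ and $\zeta=-i\rho_1/2$ is outside, and both points are at distance at least $\frac12\rho_1\sin\delta$ from $X$. For large $k$ this exceeds $a(0)=\sqrt{2/(k-1)}$. Thus $K_t^+\subseteq\Omega_t$ and $K_t^-\cap\Omega_t=\emptyset$. Letting $t\to t_*$, and comparing also with a shrinking sphere, we find
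\[
(0,\rho_1/2)\in\overline{\Omega_{t_*}},\qquad(0,-\rho_1/2)\notin\Omega_{t_*},\qquad(0,-10)\in\Omega_{t_*}.
\]
But $X_{t_*}$ is an equivariantly embedded sphere. It meets the axis only at its two poles, and does so orthogonally. So $\Omega_{t_*}$ meets the axis in a single open interval, which is a contradiction.
\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of Theorem \ref{main}]
Regard the hypersurfaces of Theorem \ref{example} as subsets of $\R^n$. By (A), their level set flows agree with the smooth flows until the curvature blows up, which happens by time $t_*$. As $R$ is arbitrary, no $c_0$ exists for that value of $\de$. This gives the upper bounds in (b) and (c).

For the lower bound in (c), take $\vartheta<\vartheta'<\pi/4$ in Lemma \ref{flatH} and apply Case I of Theorem \ref{general}. For large $k$ and all $n$ we obtain $\de_*(k,n)\log k\ge2\vartheta\log q$. Let $\vartheta\to\pi/4$. For the lower bound in (b), take $\vartheta<\vartheta'<\pi/2$, apply Case II, and let $\vartheta\to\pi/2$.

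Part (a) follows from (c) when $k$ exceeds an absolute constant. For the remaining $k$, Theorem \ref{lip} gives $\de_*(k,n)\ge c/\sqrt k$, since planes are Lipschitz graphs. Also $\de_*(k,n)\le1$, since every round $k$-sphere is $(1,R)$ Reifenberg flat for all $R$.
\end{proof}

\begin{thebibliography}{Wan2}
\bibitem[AS]{AS} L. Ambrosio and H. M. Soner, Level set approach to mean curvature flow in arbitrary codimension, \emph{J. Differential Geom.} 43 (1996).
\bibitem[Ang]{Ang} S. Angenent, Shrinking doughnuts, in \emph{Nonlinear Diffusion Equations and Their Equilibrium States 3}, Birkh\"auser, 1992.
\bibitem[EH]{EH} K. Ecker and G. Huisken, Interior estimates for hypersurfaces moving by mean curvature, \emph{Invent. Math.} 105 (1991).
\bibitem[Efi]{Efi} A. V. Efimov, Estimation of the modulus of continuity of functions of class $\widetilde H_2^1$, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 21 (1957).
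\bibitem[Her1]{Her1} O. Hershkovits, Mean curvature flow of Reifenberg sets, \emph{Geom. Topol.} 21 (2017).
\bibitem[Her2]{Her2} O. Hershkovits, Mean curvature flow of arbitrary co-dimensional Reifenberg sets, arXiv:1508.03234.
\bibitem[IL]{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem[Ken]{Ken} W. S. Kendall, Convexity and the hemisphere, \emph{J. London Math. Soc.} 43 (1991).
\bibitem[KL]{KL} B. Kleiner and J. Lott, Locally collapsed 3-manifolds, \emph{Ast\'erisque} 365 (2014).
\bibitem[Lau]{Lau} J. Lauer, A new length estimate for curve shortening flow and low regularity initial data, \emph{Geom. Funct. Anal.} 23 (2013).
\bibitem[LO]{LO} H. B. Lawson and R. Osserman, Non-existence, non-uniqueness and irregularity of solutions to the minimal surface system, \emph{Acta Math.} 139 (1977).
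\bibitem[LN]{LN} J. R. Lee and A. Naor, Extending Lipschitz functions via random metric partitions, \emph{Invent. Math.} 160 (2005).
\bibitem[LW]{LW} Y.-I. Lee and M.-T. Wang, A note on the stability and uniqueness for solutions to the minimal surface system, arXiv:math/0702303.
\bibitem[Rei]{Reif} E. R. Reifenberg, Solution of the Plateau problem for $m$-dimensional surfaces of varying topological type, \emph{Acta Math.} 104 (1960).
\bibitem[Shi]{Shi} W.-X. Shi, Deforming the metric on complete Riemannian manifolds, \emph{J. Differential Geom.} 30 (1989).
\bibitem[ST]{ST} H. M. Soner and N. Touzi, A stochastic representation for mean curvature type geometric flows, \emph{Ann. Probab.} 31 (2003).
\bibitem[TW]{TW} M.-P. Tsui and M.-T. Wang, Mean curvature flows and isotopy of maps between spheres, \emph{Comm. Pure Appl. Math.} 57 (2004).
\bibitem[Wan1]{Wan} M.-T. Wang, The mean curvature flow smoothes Lipschitz submanifolds, \emph{Comm. Anal. Geom.} 12 (2004).
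\bibitem[Wan2]{Wan2} M.-T. Wang, Gauss maps of the mean curvature flow, \emph{Math. Res. Lett.} 10 (2003).
\end{thebibliography}

\end{document}
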